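\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{cj}{Conjecture}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Talagrand's inequality for the symmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the law of the symmetric exclusion process at a given time. Pemantle and Peres proved that Lipschitz functions are concentrated under this law, as under every strongly Rayleigh measure. Adamczak and Polaczyk obtained the much stronger convex distance inequality of Talagrand for another family of such measures, the conditioned Bernoulli variables.

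We prove Talagrand's inequality for the exclusion process. The constant is absolute: it does not depend on the graph, the rates, the time, the initial configuration or the presence of reservoirs. The proof constructs, one swap at a time, an auxiliary Markov chain that satisfies a modified logarithmic Sobolev inequality and changes every site at rate at most one. It does not use negative dependence and also works for particles of several colours. For the interchange process on $n$ sites we prove a variance form of the inequality with a factor $\ln^2 n$, and we show that for general products of independent random swaps a factor $\ln n$ is necessary.
\end{abstract}

\section{Introduction}

The method of bounded differences controls a function of many random variables through fixed weights, which bound the influence of each variable. Talagrand's convex distance inequality \cite{Tal} allows the weights to depend on the configuration. This is what is needed for norms, eigenvalues and values of optimization problems, where few coordinates matter but it is not known in advance which ones. Talagrand proved his inequality for product measures and for a uniform random permutation, strengthening in the second case a theorem of Maurey \cite{Mau}. Many applications can be found in \cite{BLM}. Extensions to variables that satisfy a mixing or a Dobrushin condition are due to Marton \cite{Mar}, Samson \cite{Sam} and Paulin \cite{Pau}.

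A different line of work deals with negative dependence. Borcea, Br\"and\'en and Liggett \cite{BBL} called a measure on $\{0,1\}^n$ strongly Rayleigh if its generating polynomial does not vanish when all the variables lie in the open upper half-plane. Pemantle and Peres \cite{PP} proved Gaussian concentration of Lipschitz functions under such measures. They list three families of examples: determinantal measures, Bernoulli variables conditioned on their sum, and laws of exclusion processes. Hermon and Salez \cite{HS} later derived the same concentration from a modified logarithmic Sobolev inequality.

Our subject is the third family. Let $V$ be a set of $n$ sites, each carrying a particle of one of $q$ colours. For every pair of sites $i,j$ we fix a rate $w_{ij}\ge0$, and at this rate the particles at $i$ and $j$ change places. This is the \emph{stirring process} (see \cite{Lig}). For $q=2$ it is the \emph{symmetric exclusion process}, and when all the colours are distinct it is the \emph{interchange process}. One may also attach \emph{reservoirs}: at rate $\kappa_i\ge 0$ the colour at $i$ is replaced by an independent sample from a distribution $\pi_i$.

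For $q=2$ and a deterministic start the law of the process is strongly Rayleigh at all times \cite{BBL}. So the following refinement of the Pemantle--Peres bound applies to it.

\begin{Th}{\rm (Adamczak, Polaczyk, \cite{AP})}\label{thAP}
Let $X$ be strongly Rayleigh, and let $\alpha_1,\dots,\alpha_n\ge 0$ be such that $|f(x)-f(y)|\le\sum_i\alpha_i\ind\{x_i\ne y_i\}$ for all $x,y$. Then for $s>0$
$$
\Prob\bigl(f(X)>\E f(X)+s\bigr)\le\exp\Bigl(-\frac{s^2}{8\sum_i\alpha_i^2}\Bigr).
$$
\end{Th}

The weights here are fixed. In the same paper Talagrand's inequality is proved for conditioned Bernoulli variables. To our knowledge, it has remained open whether it holds for the exclusion process. The law of this process has in general no explicit form, and the number of particles is conserved, so the usual weak dependence conditions are not available. The process is a function of independent swaps, but one site can depend on arbitrarily many of them. Hence a direct use of the inequality for product spaces gives a constant that grows with time.

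We prove that the inequality holds for the exclusion process with the constant $40$, and for $q$ colours with the constant $40(q-1)$. Adamczak and Polaczyk showed, for two colours, that it is enough to find a reversible chain with local moves which satisfies a modified logarithmic Sobolev inequality and changes each coordinate at a bounded rate. As in \cite{HS}, we build the chain by induction, but our induction is on the swaps. The main observation is that a new swap needs new transitions only at those configurations where its two sites are still changed slowly. Therefore the rates never pile up. The argument relies on the dynamics, and we make no claim about general strongly Rayleigh measures. For a large number of colours we use a second argument, based on Shannon entropy.

Section \ref{sec2} contains the definitions and the statements. The convex distance inequality is proved in Section \ref{sec3}, and the results for many colours in Section \ref{sec4}.

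\section{Definitions and results}\label{sec2}

\subsection{Definitions}

Throughout, $|V|=n\ge2$, $q\ge2$, $\Omega=\{1,\dots,q\}^V$, and $|u|$ is the Euclidean norm of a vector $u$.

A \emph{gate} consists of two distinct sites $i,j$ and a number $t\in[0,1]$. We write $\tau$ both for the transposition of $i$ and $j$ and for the map of $\Omega$ that exchanges these two coordinates. A \emph{network} is a sequence of gates $(i_e,j_e,t_e)$, $e=1,\dots,m$, with transpositions $\tau_e$. Let $X_0\in\Omega$ have independent coordinates. Let $B_1,\dots,B_m\in\{0,1\}$ be independent of each other and of $X_0$, with $\Prob(B_e=1)=t_e$. Put
$$
X_e=\tau_e^{B_e}X_{e-1},\qquad e=1,\dots,m.
$$
We call $X=X_m$ the \emph{output} of the network. Thus a gate turns a law $\mu$ into the law
\begin{equation}\label{gate}
\mu'(x)=(1-t)\mu(x)+t\mu(\tau x).
\end{equation}

The \emph{convex distance} from $x\in\Omega$ to a nonempty set $A\subset\Omega$ is
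\begin{equation}\label{dist}
\dist(x,A)=\max_{\alpha}\min_{z\in A}\sum_{k\in V}\alpha_k\ind\{x_k\ne z_k\}
=\min_{\nu}\Bigl(\sum_{k\in V}\nu\{z:z_k\ne x_k\}^2\Bigr)^{1/2}.
\end{equation}
Here $\alpha$ runs over nonnegative vectors with $|\alpha|\le1$, and $\nu$ runs over probability measures on $A$. The two expressions agree by the minimax theorem.

We call $f:\Omega\to\mathbb R$ \emph{admissible} if for every $x$ there is a nonnegative vector $\alpha(x)$ with $|\alpha(x)|\le1$ such that
$$
f(x)-f(y)\le\sum_{k\in V}\alpha_k(x)\ind\{x_k\ne y_k\}\qquad\text{for all }y\in\Omega.
$$
If the colours are identified with points of $[0,1]$, then every convex function on $\mathbb R^V$ with Euclidean Lipschitz constant $1$ is admissible. We call $f$ \emph{Hamming--Lipschitz} if a change of one coordinate changes $f$ by at most $1$. In this case $f/\sqrt n$ is admissible.

\subsection{Convex distance}

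Our main result is the following.

\begin{Th}\label{main}
Let $X$ be the output of any network. Then for every nonempty $A\subset\Omega$
\begin{equation}\label{tal}
\Prob(X\in A)\;\E\exp\Bigl(\frac{\dist(X,A)^2}{40(q-1)}\Bigr)\le1.
\end{equation}
\end{Th}

\begin{cor}\label{cor1}
Consider the stirring process with arbitrary rates, with or without reservoirs, started from a deterministic configuration or from a product measure. Let $X$ have the law of this process at some time, or any limit of such laws. Then \eqref{tal} holds. If $f$ is admissible and $M$ is a median of $f(X)$, then for $s>0$
$$
\Prob\bigl(|f(X)-M|\ge s\bigr)\le4\exp\Bigl(-\frac{s^2}{40(q-1)}\Bigr).
$$
\end{cor}

In particular, the corollary covers the non-equilibrium stationary state of a system driven by unequal reservoirs. For a comparison with Theorem \ref{thAP}, run the exclusion process on an $N\times N$ grid and regard $X$ as a matrix of zeros and ones. By Corollary \ref{cor1}, the operator norm of $X-\E X$ has bounded fluctuations, uniformly in $N$ and in time. Theorem \ref{thAP} with $\alpha_i=1$ bounds them by $O(N)$.

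Theorem \ref{main} is deduced from a functional inequality, which requires some more notation. An \emph{edge} is an unordered pair of distinct configurations $\{x,y\}$ such that $y$ arises from $x$ by recolouring one site or by exchanging the colours of two sites. Suppose that every edge has a \emph{conductance} $c(x,y)=c(y,x)\ge0$, and put $c=0$ on all other pairs. For a site $k$ and a colour $\beta\ne x_k$ define the \emph{load}
$$
\ell(x,k,\beta)=\sum_{y:\,y_k=\beta}c(x,y).
$$
For $F:\Omega\to(0,\infty)$ put $\Ent_\mu F=\mu(F\ln F)-\mu(F)\ln\mu(F)$ and
$$
\cE_c(F)=\sum_{\{x,y\}}c(x,y)\Psi\bigl(F(x),F(y)\bigr),\qquad \Psi(a,b)=(a-b)(\ln a-\ln b).
$$
We say that $c$ is \emph{suitable} for a probability measure $\mu$ if
\begin{align}
\ell(x,k,\beta)&\le\mu(x)&&\text{for all }x,\ k\text{ and }\beta\ne x_k,\label{load}\\
\Ent_\mu F&\le\cE_c(F)&&\text{for all }F>0.\label{mlsi}
\end{align}

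\begin{Th}\label{cond}
The law of the output of any network has suitable conductances.
\end{Th}

For $q=2$ this says that the chain with rates $c(x,y)/\mu(x)$ is $1$-stable in the terminology of \cite{AP}.

\subsection{Many colours}

For the interchange process Theorem \ref{main} is of no use, since always $\dist(x,A)^2\le n$. In the next two theorems the dependence on $q$ is logarithmic.

\begin{Th}\label{ham}
Let $X$ be the output of a network with deterministic $X_0$, and let $f$ be Hamming--Lipschitz. Then for $s>0$
$$
\Prob\bigl(|f(X)-\E f(X)|>s\bigr)\le2\exp\Bigl(-\frac{s^2}{6n\ln q}\Bigr).
$$
\end{Th}

\begin{Th}\label{var}
Let $X$ be the output of a network with deterministic $X_0$, and let $f$ be admissible. Then
$$
\Var f(X)\le4800\ln q\,\ln n.
$$
\end{Th}

By the approximation in Subsection \ref{ss31}, both theorems also hold at all times for the stirring process with a deterministic start and no reservoirs.

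For a uniform random permutation the logarithms are not needed \cite{Mau,Tal}. For a general network they cannot be removed entirely.

\begin{Th}\label{low}
There is $c_0>0$ with the following property. For all $2\le q\le n$ there are a network with deterministic $X_0$ and a Hamming--Lipschitz function $f$ such that $\Var f(X)\ge c_0\,n\ln q$.
\end{Th}

So Theorem \ref{ham} is sharp up to the numerical constant. Considering $f/\sqrt n$, we also see that the best constant in \eqref{tal} has order between $\ln q$ and $q$. We have not closed this gap, and we expect the lower bound to be the truth.

\begin{cj}
Theorem \ref{main} holds with $C\ln q$ in place of $40(q-1)$, where $C$ is an absolute constant.
\end{cj}

Corollary \ref{cor1} is derived from Theorem \ref{main} in Subsection \ref{ss31}. Theorem \ref{cond} is proved in Subsections \ref{ss32} and \ref{ss33}, and Theorem \ref{main} in Subsection \ref{ss34}. Theorems \ref{ham}, \ref{var} and \ref{low} are proved in Subsections \ref{ss41}, \ref{ss42} and \ref{ss43}.

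\section{Convex distance}\label{sec3}

\subsection{Reduction of the process to independent gates}\label{ss31}

We pass from gates to continuous time in the same way as in \cite{BBL}. The generator of the process is a finite sum of terms, one for each pair of sites and one for each reservoir. By the Lie product formula, the law at time $T$ is the limit, as $N\to\infty$, of the laws obtained by running these terms one after another for time $T/N$ each and repeating this $N$ times.

Running the pair $i,j$ alone for time $u$ is a gate with $t=(1-e^{-2w_{ij}u})/2$. Running the reservoir at $i$ alone for time $u$ is a gate with $t=1-e^{-\kappa_iu}$ between $i$ and an additional site. This site has an independent initial colour with distribution $\pi_i$ and is used only once. So the law of the process is a limit of marginals of outputs of networks. Without reservoirs no additional sites appear.

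Inequality \eqref{tal} passes to marginals: if $A$ does not depend on some coordinates, then they do not contribute to the minimum in \eqref{dist}. It passes to limits because its left-hand side is a continuous function of the law of $X$. Hence Theorem \ref{main} implies the first part of Corollary \ref{cor1}.

Let $f$ be admissible and let $A=\{f\le r\}$ be nonempty. If $f(x)\ge r+s$, then the choice $\alpha=\alpha(x)$ in \eqref{dist} gives $\dist(x,A)\ge s$. By Markov's inequality,
$$
\Prob\bigl(f(X)\le r\bigr)\,\Prob\bigl(f(X)\ge r+s\bigr)\le e^{-s^2/(40(q-1))}.
$$
Taking $r=M$ and $r=M-s$ we get the second part.

\subsection{Elementary inequalities}\label{ss32}

Fix $t\in[0,1]$. For $a,b>0$ put
$$
\bar a=(1-t)a+tb,\qquad \bar b=(1-t)b+ta,
$$
$$
J(a,b)=(1-t)a\ln a+tb\ln b-\bar a\ln\bar a\ge0.
$$

\begin{Lem}\label{elem}
The function $\Psi$ is convex on $(0,\infty)^2$, and for all $a,b,z>0$
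\begin{gather}
J(a,b)\le t(1-t)\Psi(a,b),\label{e1}\\
\Psi(\bar a,z)+J(a,b)\le(1-t)\Psi(a,z)+t\Psi(b,z),\label{e2}\\
\Psi(\bar a,\bar b)+2J(a,b)+2J(b,a)\le\Psi(a,b).\label{e3}
\end{gather}
\end{Lem}

\begin{proof}
The function $\Psi$ is the sum of the convex functions $a\ln(a/b)$ and $b\ln(b/a)$. Since $\ln\bar a\ge(1-t)\ln a+t\ln b$, we have
$$
J(a,b)\le(1-t)(a-\bar a)\ln a+t(b-\bar a)\ln b=t(1-t)\Psi(a,b).
$$
Inequality \eqref{e2} expresses the convexity in $u$ of
$$
\Psi(u,z)-u\ln u=z\ln z-u\ln z-z\ln u.
$$
Finally, let $s=(a-b)/(a+b)$. Then
$$
\Psi(a,b)=2(a+b)\sum_{k\ge1}\frac{s^{2k}}{2k-1}.
$$
The passage from $(a,b)$ to $(\bar a,\bar b)$ preserves the sum and multiplies $s$ by $1-2t$. Therefore
$$
\Psi(\bar a,\bar b)\le(1-2t)^2\Psi(a,b)=\Psi(a,b)-4t(1-t)\Psi(a,b),
$$
and \eqref{e3} follows from \eqref{e1}.
\end{proof}

\subsection{Construction of the conductances}\label{ss33}

We prove Theorem \ref{cond} by induction on the number of gates. If there are no gates, then $\mu$ is a product of measures $\rho_k$, $k\in V$. Put $c(x,y)=\mu(x)\rho_k(y_k)$ if $x$ and $y$ differ at the site $k$ only, and $c=0$ on the other edges. This is symmetric in $x,y$ and satisfies \eqref{load}. For one site Jensen's inequality gives
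$$
\Ent_\rho F\le\rho(F\ln F)-\rho(F)\rho(\ln F)=\sum_{\beta<\beta'}\rho(\beta)\rho(\beta')\Psi\bigl(F(\beta),F(\beta')\bigr).
$$
Now \eqref{mlsi} follows from the tensorization of entropy, $\Ent_\mu F\le\sum_k\mu(\Ent_{\rho_k}F)$ (see \cite[Chapter 4]{BLM}).

The induction step is the next lemma.

\begin{Lem}\label{step}
If $\mu$ has suitable conductances, then so does the measure $\mu'$ in \eqref{gate}.
\end{Lem}

\begin{proof}
Let $c$ be suitable for $\mu$, and let the gate be $(i,j,t)$. For $x$ with $x_i\ne x_j$ put
$$
\gamma(x)=\ell(x,i,x_j)+\ell(x,j,x_i),\qquad d(x)=\max\{\mu(x)-\gamma(x),0\}.
$$
So $\gamma(x)$ measures how fast one of the two sites receives the colour of the other, and $d(x)$ is the deficit. Note that $\tau$ maps edges to edges. On each edge $\{x,y\}$ define
$$
c'(x,y)=(1-t)c(x,y)+t\,c(\tau x,\tau y)+\ind\{y=\tau x\}\,t(1-t)\bigl(d(x)+d(\tau x)\bigr).
$$

First we check \eqref{load} for the loads $\ell'$ of $c'$. The first two terms of $c'$ contribute
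$$
(1-t)\ell(x,k,\beta)+t\,\ell(\tau x,\tau(k),\beta)\le\mu'(x)
$$
to $\ell'(x,k,\beta)$. The third term contributes only if $x_i\ne x_j$ and $(k,\beta)$ is $(i,x_j)$ or $(j,x_i)$. By symmetry it is enough to consider $(i,x_j)$. The load $\ell(x,i,x_j)$ is at most $\mu(x)$ and at most $\gamma(x)$, so
$$
\ell(x,i,x_j)+d(x)\le\mu(x).
$$
Since $x_j=(\tau x)_i$, the load $\ell(\tau x,j,x_j)$ is a summand of $\gamma(\tau x)$. In the same way,
$$
\ell(\tau x,j,x_j)+d(\tau x)\le\mu(\tau x).
$$
Consequently,
$$
\ell'(x,i,x_j)=(1-t)\bigl[\ell(x,i,x_j)+t\,d(x)\bigr]+t\bigl[\ell(\tau x,j,x_j)+(1-t)d(\tau x)\bigr]\le\mu'(x).
$$

Now we check \eqref{mlsi}. Given $F>0$, put
$$
G(x)=(1-t)F(x)+tF(\tau x),\qquad J(x)=J\bigl(F(x),F(\tau x)\bigr).
$$
We have $\mu'(F)=\mu(G)$ and $\mu'(F\ln F)=\mu(G\ln G+J)$. Also $J(x)=0$ if $x_i=x_j$. Using \eqref{mlsi} for $\mu$ and $G$ we obtain
\begin{equation}\label{chain}
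\Ent_{\mu'}F=\Ent_\mu G+\mu(J)\le\cE_c(G)+\sum_{x:\,x_i\ne x_j}\bigl(\gamma(x)+d(x)\bigr)J(x).
\end{equation}

We claim that the terms with $\gamma$ are absorbed by the convexity of $\cE_c$:
\begin{equation}\label{gain}
\cE_c(G)+\sum_{x:\,x_i\ne x_j}\gamma(x)J(x)\le(1-t)\cE_c(F)+t\,\cE_c(F\circ\tau).
\end{equation}
Put $r(x,y)=\ind\{x_i\ne x_j\}\bigl(\ind\{y_i=x_j\}+\ind\{y_j=x_i\}\bigr)$, so that $\gamma(x)=\sum_yr(x,y)c(x,y)$. It suffices to show that for every edge $\{x,y\}$
\begin{multline}\label{edge}
\Psi\bigl(G(x),G(y)\bigr)+r(x,y)J(x)+r(y,x)J(y)\\
\le(1-t)\Psi\bigl(F(x),F(y)\bigr)+t\,\Psi\bigl(F(\tau x),F(\tau y)\bigr).
\end{multline}
If $r(x,y)=r(y,x)=0$, this is the convexity of $\Psi$. Otherwise, exchanging the roles of $x,y$ or of $i,j$ if necessary, we may assume that $y_i=x_j\ne x_i$. There are two cases.

Suppose that $y_j=x_j$. Then $\tau y=y$, $G(y)=F(y)$, $r(x,y)=1$ and $r(y,x)=0$. So \eqref{edge} is \eqref{e2} with $a=F(x)$, $b=F(\tau x)$, $z=F(y)$.

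Suppose that $y_j\ne x_j$. Then $x$ and $y$ differ at both $i$ and $j$, and by the definition of an edge $y=\tau x$. Now $r(x,y)=r(y,x)=2$, and \eqref{edge} is \eqref{e3} with $a=F(x)$, $b=F(\tau x)$.

This proves \eqref{gain}. We substitute it into \eqref{chain} and bound the terms with $d$ by \eqref{e1}:
$$
\Ent_{\mu'}F\le(1-t)\cE_c(F)+t\,\cE_c(F\circ\tau)+t(1-t)\sum_{x:\,x_i\ne x_j}d(x)\Psi\bigl(F(x),F(\tau x)\bigr).
$$
The right-hand side equals $\cE_{c'}(F)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{ss34}

This step follows the entropy proof of Talagrand's inequality by Boucheron, Lugosi and Massart \cite{BLM1}, which was adapted to stable chains in \cite{AP}. We give it in full, since we need it for $q$ colours.

Let $\mu$ be the law of $X$, and let $c$ be given by Theorem \ref{cond}. By \eqref{load}, for all $x$ and $k$
\begin{equation}\label{rate}
\sum_{y:\,y_k\ne x_k}c(x,y)\le(q-1)\mu(x).
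\end{equation}
Put $D(x)=\dist(x,A)^2$. For a probability measure $\nu$ on $A$ let $v(x,\nu)$ be the vector with coordinates $\nu\{z:z_k\ne x_k\}$. Fix $x$. The vectors $v(x,\nu)$ form a compact convex subset of $[0,1]^V$. Let $u$ be its point of least norm. Then $D(x)=|u|^2$, and $\langle u,v(x,\nu)\rangle\ge|u|^2$ for all $\nu$.

Let $\{x,y\}$ be an edge, and let $S$ be the set of sites where $x$ and $y$ differ, so $|S|\le2$. The vectors $v(x,\nu)$ and $v(y,\nu)$ agree outside $S$. For the measure $\nu$ that attains $D(y)$ we get
$$
D(y)=|v(y,\nu)|^2\ge2\langle u,v(y,\nu)\rangle-|u|^2\ge D(x)-2\sum_{k\in S}u_k.
$$
Thus $D(x)-D(y)\le4$ and $(D(x)-D(y))_+^2\le8\sum_{k\in S}u_k^2$. Together with \eqref{rate} this gives
\begin{equation}\label{self}
\sum_yc(x,y)\bigl(D(x)-D(y)\bigr)_+^2\le8(q-1)\mu(x)D(x).
\end{equation}

Put $K=10(q-1)$ and $F=e^{\lambda D}$, where $|\lambda|\le1/(2K)$. Then $e^{4|\lambda|}\le e^{1/5}<5/4$. On an edge with $D(x)\ge D(y)$ we have
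\begin{align*}
\Psi\bigl(F(x),F(y)\bigr)&\le\lambda^2\bigl(D(x)-D(y)\bigr)^2\max\{F(x),F(y)\}\\
&\le\tfrac54\lambda^2\bigl(D(x)-D(y)\bigr)^2F(x).
\end{align*}
By \eqref{mlsi} and \eqref{self}, $\Ent_\mu e^{\lambda D}\le K\lambda^2\mu(De^{\lambda D})$. For $\psi(\lambda)=\ln\mu(e^{\lambda D})$ this reads
$$
\lambda\psi'(\lambda)-\psi(\lambda)\le K\lambda^2\psi'(\lambda).
$$
Hence the function $\psi(\lambda)/\lambda-K\psi(\lambda)$, which extends continuously to $\lambda=0$, is non-increasing on $[-1/(2K),1/(2K)]$. Comparing its values at $1/(4K)$ and at $-1/(2K)$ we find
$$
3K\,\psi\Bigl(\frac1{4K}\Bigr)\le-3K\,\psi\Bigl(-\frac1{2K}\Bigr),
$$
that is, $\mu(e^{-D/(2K)})\,\mu(e^{D/(4K)})\le1$. Since $D=0$ on $A$, the first factor is at least $\mu(A)$. Theorem \ref{main} is proved.

\section{Estimates for many colours}\label{sec4}

In this section $X_0$ is deterministic and $H$ denotes Shannon entropy. For a transposition $\tau$ and a probability measure $\mu$ put
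$$
\chi(\mu,\tau)=\sum_{\{x,\tau x\}}\frac{(\mu(x)-\mu(\tau x))^2}{\mu(x)+\mu(\tau x)}.
$$
The sum is over the two-element orbits of $\tau$, and $0/0=0$. This quantity lies in $[0,1]$ and is convex in $\mu$. If $\mu_e$ is the law of $X_e$, we write
$$
\chi_e=\chi(\mu_{e-1},\tau_e),\qquad I_e=t_e(1-t_e)\chi_e.
$$

\subsection{Proof of Theorem \ref{ham}}\label{ss41}

The next lemma bounds differences of means by increments of entropy. The same device is used for random walks in \cite{BDKY}.

\begin{Lem}\label{prod}
For the measure $\mu'$ in \eqref{gate} we have $H(\mu')-H(\mu)\ge2t(1-t)\chi(\mu,\tau)$. If $h(\tau x)=-h(x)$ for all $x$, then $\mu(h)^2\le\chi(\mu,\tau)\,\mu(h^2)$.
\end{Lem}

\begin{proof}
Write the two masses on an orbit as $p(1\pm s)/2$. The orbit contributes $ps^2$ to $\chi(\mu,\tau)$, and it contributes
$$
p\ln\frac2p-p\sum_{k\ge1}\frac{s^{2k}}{2k(2k-1)}
$$
to $H(\mu)$. The gate preserves $p$ and multiplies $s$ by $1-2t$. No term of the series increases, and the term $k=1$ raises the entropy by $2t(1-t)ps^2$. This gives the first claim. The second one is the Cauchy--Schwarz inequality for the sum $\mu(h)=\sum_{\{x,\tau x\}}(\mu(x)-\mu(\tau x))h(x)$.
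\end{proof}

We expose the variables in the reverse order $B_m,\dots,B_1$. Let $\Delta_e$ be the value of $f(X)$ with $B_e$ set to $1$ minus its value with $B_e$ set to $0$. The Doob martingale of $f(X)$ has increments
$$
(B_e-t_e)\,\delta_e,\qquad \delta_e=\E(\Delta_e\mid B_{e+1},\dots,B_m).
$$
Given $B_{e+1},\dots,B_m$, the later gates act as a fixed permutation $\sigma$ of the coordinates. Then $\Delta_e=h(X_{e-1})$, where $h(x)=f(\sigma\tau_ex)-f(\sigma x)$, and $X_{e-1}$ still has the law $\mu_{e-1}$. Since $h(\tau_ex)=-h(x)$, Lemma \ref{prod} gives, for any function $f$,
\begin{equation}\label{incr}
t_e(1-t_e)\,\delta_e^2\le I_e\,\E(\Delta_e^2\mid B_{e+1},\dots,B_m).
\end{equation}

If $f$ is Hamming--Lipschitz, then $|\Delta_e|\le2$. So the increments are bounded by $2$. By \eqref{incr} and Lemma \ref{prod}, the sum of their conditional variances is at most
$$
4\sum_eI_e\le2H(X)\le2n\ln q.
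$$
Freedman's inequality \cite{Fre} says that a martingale with increments bounded by $b$ and total conditional variance at most $v$ deviates from its initial value by more than $s$ with probability at most $2\exp(-s^2/(2v+2bs/3))$. We may assume that $s\le n$, and then $2v+2bs/3\le4n\ln q+4n/3\le6n\ln q$. Theorem \ref{ham} is proved.

\subsection{Proof of Theorem \ref{var}}\label{ss42}

We have seen that the whole network produces entropy at most $n\ln q$. For an admissible function we need more: the production has to be small along the path of every particle. We name each particle by its initial site $a\in V$ and denote its position after $e$ gates by $P_a(e)$.

\subsubsection{Entropy produced in a moving set}

Let $\varphi_0,\dots,\varphi_m:V\to[0,\infty)$ be deterministic functions, and let $\lambda>0$. Put $M_a(e)=\varphi_e(P_a(e))$. Before time $0$ all the particles are \emph{off}. At each time $e=0,\dots,m$ a particle $a$ that is off is switched \emph{on} if $M_a(e)\ge2\lambda$, and a particle that is on is switched off if $M_a(e)\le\lambda$. Let $N_\lambda$ be the total number of times a particle is switched on. Put
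$$
z_e=\min\{\varphi_{e-1}(i_e),\varphi_{e-1}(j_e)\}.
$$

\begin{Lem}\label{local}
We have $2\sum_{e:\,z_e\ge2\lambda}I_e\le\ln q\cdot\E N_\lambda$.
\end{Lem}

\begin{proof}
Let $U_e$ be the set of positions of the particles that are on after the update at time $e$. Let $U_e^-=\tau_e^{B_e}U_{e-1}$ be this set just before the update, so that
$$
U_e=\bigl(U_e^-\cup\{\varphi_e\ge2\lambda\}\bigr)\setminus\{\varphi_e\le\lambda\}.
$$
Call the gate $e$ \emph{inner}, \emph{boundary} or \emph{outer} if $U_{e-1}$ contains two, one or none of its sites, respectively. For inner and outer gates $U_e^-=U_{e-1}$.

We go through $e=1,\dots,m$ and reveal $B_e$ exactly when $e$ is a boundary gate. The revealed values determine all the sets $U_e^-,U_e$ and the number $N_\lambda$. Each outcome of this procedure is an event that just prescribes the values of some of the $B_e$. Hence, given the outcome, the other $B_e$ are independent and have their original laws.

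Condition on an outcome, and let $\tilde\mu_e$ be the conditional law of $X_e$. Under this conditioning put
$$
\Phi_e(U)=H\bigl(X_e|_U\,\big|\,X_e|_{V\setminus U}\bigr)=H(X_e)-H\bigl(X_e|_{V\setminus U}\bigr).
$$
We compare $\Phi_e(U_e^-)$ with $\Phi_{e-1}(U_{e-1})$. A boundary gate is a fixed permutation taking $U_{e-1}$ to $U_e^-$, so the two values are equal. An outer gate leaves the colours inside $U_{e-1}$ unchanged and transforms the colours outside using an independent bit, so the conditional entropy does not decrease. An inner gate leaves the colours outside unchanged, so by Lemma \ref{prod}
$$
\Phi_e(U_e^-)-\Phi_{e-1}(U_{e-1})=H(\tilde\mu_e)-H(\tilde\mu_{e-1})\ge2t_e(1-t_e)\chi(\tilde\mu_{e-1},\tau_e).
$$
Next, $\Phi_e(U)$ does not decrease when a site is added to $U$, and it decreases by at most $\ln q$ when a site is removed. Thus $\Phi_e(U_e)\ge\Phi_e(U_e^-)-|U_e^-\setminus U_e|\ln q$. Since $\Phi_0(U_0)=0$ and $\Phi_m(U_m)\le|U_m|\ln q$, summation gives
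$$
\sum_{e\text{ inner}}2t_e(1-t_e)\chi(\tilde\mu_{e-1},\tau_e)\le\Bigl(|U_m|+\sum_e|U_e^-\setminus U_e|\Bigr)\ln q=N_\lambda\ln q.
$$
A gate with $z_e\ge2\lambda$ is inner for every outcome. It remains to keep only these gates, average over the outcomes, and use the convexity of $\chi$.
\end{proof}

\subsubsection{Entropy produced along a path}

Put $\xi_e=\chi_et_e$ if $B_e=0$ and $\xi_e=\chi_e(1-t_e)$ if $B_e=1$. A particle \emph{passes} the gate $e$ if it is at $i_e$ or $j_e$ at time $e-1$. For $v\in V$ let $L_v$ be the sum of $\xi_e$ over the gates passed by the particle that ends at $v$.

\begin{Lem}\label{path}
Let $\eta=1/(1200\ln q)$. Then $\E e^{\eta L_v}\le\sqrt{2n}$ for every $v$.
\end{Lem}

\begin{proof}
Define $\varphi_m,\dots,\varphi_0$ by backward recursion. Let $\varphi_m$ be the indicator of $v$. If the gate $e$ is $(i,j,t)$, put
\begin{equation}\label{rec}
\varphi_{e-1}(i)=(1-t)\exp(\eta\chi_et)\,\varphi_e(i)+t\exp\bigl(\eta\chi_e(1-t)\bigr)\,\varphi_e(j).
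\end{equation}
Define $\varphi_{e-1}(j)$ symmetrically, and let $\varphi_{e-1}=\varphi_e$ at the other sites. Then $\varphi_0(a)=\E\bigl(e^{\eta L_v}\ind\{P_a(m)=v\}\bigr)$, so
$$
\E e^{\eta L_v}=\sum_a\varphi_0(a)\le\sqrt n\,|\varphi_0|.
$$
Put
$$
W=\sum_et_e(1-t_e)\bigl(\varphi_e(i_e)-\varphi_e(j_e)\bigr)^2,\qquad
S=\sum_eI_e\bigl(\varphi_e(i_e)^2+\varphi_e(j_e)^2\bigr),
$$
and $Q=|\varphi_0|^2+2W$. It is enough to prove that $Q\le2$.

First we bound $Q$ in terms of $S$. The $2\times2$ matrix in \eqref{rec} is the sum of two matrices. The first is its value at $\eta=0$. This is a contraction, and it lowers the squared norm by $2t(1-t)(\varphi_e(i)-\varphi_e(j))^2$. The second has entries in $[0,2\eta I_e]$, because $e^u-1\le2u$ on $[0,1]$. So its norm is at most $4\eta I_e\le1$, and adding it raises the squared norm by at most $12\eta I_e(\varphi_e(i)^2+\varphi_e(j)^2)$. Summing over $e$ and using $|\varphi_m|=1$ we get
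\begin{equation}\label{QS}
Q\le1+12\eta S.
\end{equation}

Now we bound $S$ in terms of $Q$ by applying Lemma \ref{local} to these functions $\varphi_e$. By \eqref{rec}, the sequence $M_a(0),\dots,M_a(m)$ is a nonnegative supermartingale. Let $M_a^*$ be its maximum. Once the particle is switched off, the maximal inequality shows that it is switched on again with conditional probability at most $1/2$. Therefore
\begin{equation}\label{up}
\E N_\lambda\le2\sum_a\Prob(M_a^*\ge2\lambda).
\end{equation}
Further, $M_a$ is bounded above by the martingale in its Doob decomposition, started at $\varphi_0(a)$. Exactly two particles pass the gate $e$, and for each of them the increment has conditional variance $t_e(1-t_e)(\varphi_e(i_e)-\varphi_e(j_e))^2$. So the second moments of these martingales at time $m$ sum to $Q$. By Doob's inequality,
\begin{equation}\label{doob}
\sum_a\E(M_a^*)^2\le4Q.
\end{equation}

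Let $\lambda$ run over the numbers $2^k$, $k\in\mathbb Z$. For every $z\ge0$ we have
$$
\frac{z^2}{12}\le\sum_{\lambda\le z/2}\lambda^2\le\frac{z^2}3.
$$
We multiply the inequality of Lemma \ref{local} by $\lambda^2$ and sum over $\lambda$. With \eqref{up} and \eqref{doob} this gives
$$
\frac16\sum_eI_ez_e^2\le\frac83\,Q\ln q.
$$
By \eqref{rec}, $z_e\ge\min\{\varphi_e(i_e),\varphi_e(j_e)\}$. For $u,u'\ge0$ we have $u^2+u'^2\le3\min\{u,u'\}^2+2(u-u')^2$. Since $I_e\le t_e(1-t_e)$, we conclude that
$$
S\le3\sum_eI_ez_e^2+2W\le48Q\ln q+Q\le50Q\ln q.
$$
Now \eqref{QS} gives $Q\le1+Q/2$, as required.
\end{proof}

\subsubsection{Estimation of $\Var f(X)$}

Let $X^{(e)}$ be the output obtained when $B_e$ is replaced by $1-B_e$. The difference $f(X)-f(X^{(e)})$ equals $\Delta_e$ if $B_e=1$ and $-\Delta_e$ if $B_e=0$. As $\Delta_e$ is independent of $B_e$, the definition of $\xi_e$ gives
$$
I_e\,\E\Delta_e^2=\E\Bigl[\xi_e\bigl(f(X)-f(X^{(e)})\bigr)_+^2\Bigr].
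$$
Changing $B_e$ exchanges the later paths of the two particles that pass the gate $e$. So $X$ and $X^{(e)}$ can differ only at the final positions $v,v'$ of these particles. For admissible $f$ it follows that
$$
\bigl(f(X)-f(X^{(e)})\bigr)_+^2\le2\alpha_v(X)^2+2\alpha_{v'}(X)^2.
$$
By \eqref{incr},
$$
\Var f(X)\le\sum_eI_e\,\E\Delta_e^2\le2\,\E\sum_v\alpha_v(X)^2L_v\le2\,\E\max_vL_v.
$$
Finally, Jensen's inequality and Lemma \ref{path} give
$$
\E\max_vL_v\le\frac1\eta\ln\bigl(n\sqrt{2n}\bigr)\le\frac{2\ln n}\eta=2400\ln q\,\ln n.
$$
Theorem \ref{var} is proved.

\subsection{Proof of Theorem \ref{low}}\label{ss43}

We begin with a large even $n=q$, and we give the particles distinct colours. Put
$$
R=\Bigl\lfloor\frac18\log_2n\Bigr\rfloor,\qquad m=\frac{nR}2,\qquad k=\Bigl\lfloor\frac{\sqrt m}8\Bigr\rfloor.
$$
The network consists of $R$ rounds. In each round the gates form a perfect matching of $V$, and all of them have $t=1/2$. A \emph{route} is a sequence in $\{0,1\}^R$ that tells in which rounds a particle moves. A site is \emph{ambiguous} if two different routes lead from it to the same final site.

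\begin{Lem}\label{net}
For large $n$ the matchings can be chosen so that

{\rm (a)} there are at most $n^{1/3}$ ambiguous sites;

{\rm (b)} for all values of $B_1,\dots,B_m$ and every set of $k$ particles, fewer than $4k$ gates are passed by two particles of this set.
\end{Lem}

\begin{proof}
Choose the matchings independently and uniformly. Two different routes from one site separate in the first round where they differ. To reunite, they must be at the two sites of one gate in a later round. This has probability at most $R/(n-1)$. So the expected number of ambiguous sites is at most $n4^RR/(n-1)\le2Rn^{1/4}$, and (a) holds with probability tending to $1$.

There are at most $n^k2^{kR}\le n^{9k/8}$ ways to choose $k$ particles and their routes. There are at most $\binom{Rk^2}{4k}$ ways to choose $4k$ meetings, each given by a round and a pair of particles. The meetings within one round must involve disjoint pairs of sites, and these sites are determined by the routes and the earlier matchings. Any $d\le k/2$ disjoint pairs belong to a uniform matching with probability at most $(2/n)^d$. Hence (b) fails with probability at most
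$$
n^{9k/8}\binom{Rk^2}{4k}\Bigl(\frac2n\Bigr)^{4k}\le n^{9k/8}\Bigl(\frac{3Rk}{2n}\Bigr)^{4k}\le n^{9k/8-4k/3}\to0,
$$
since $Rk/n=n^{-1/2+o(1)}$.
\end{proof}

Fix such a network. Let $b,b'\in\{0,1\}^m$ be two values of $(B_1,\dots,B_m)$ that differ in at least $4k$ gates. Suppose that under $b$ a particle passes one of these gates. Then its routes under $b$ and $b'$ differ, either in that round or earlier. By (b), more than $k$ particles have different routes. By (a), at least $k-n^{1/3}\ge k/2$ of them have different final sites. So the two outputs differ in at least $k/2$ coordinates.

Let $A_-$ be the set of outputs of the vectors $b$ with $\sum_eb_e\le m/2-2k$, and let $A_+$ be the set of outputs of those with $\sum_eb_e\ge m/2+2k$. The number $2k$ is at most half of the standard deviation of $\sum_eB_e$. By the central limit theorem, both sets have probability at least $1/4$ for large $n$. Let $f$ be the Hamming distance to $A_-$. It is Hamming--Lipschitz, vanishes on $A_-$, and is at least $k/2$ on $A_+$. Therefore
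$$
\Var f(X)\ge\Prob(X\in A_-)\,\Prob(X\in A_+)\Bigl(\frac k2\Bigr)^2\ge\frac{k^2}{64}\ge c_1n\ln n
$$
with an absolute constant $c_1>0$.

Now let $2\le q\le n$ be arbitrary. If $q$ is large, let $r$ be the even number among $q-1$ and $q$. Take $\lfloor n/r\rfloor$ disjoint copies of the network just constructed on $r$ sites, and add up the corresponding functions. The sum is Hamming--Lipschitz, and its variance is at least $\lfloor n/r\rfloor c_1r\ln r\ge\frac12c_1n\ln r$. For the remaining bounded values of $q$, take $\lfloor n/2\rfloor$ disjoint gates with $t=1/2$, each with the initial colours $1$ and $2$. Let $f$ count the gates whose first site has colour $1$. Then $\Var f(X)=\lfloor n/2\rfloor/4$. Theorem \ref{low} is proved.

\end{document}
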